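# Sharp constants in risk bounds for convex and other shape restricted regression problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the least squares estimator (LSE) of a sequence whose $m$th differences are nonnegative. For every $m$ we prove an oracle inequality in which the approximation error has coefficient one and the logarithmic complexity term has its smallest possible coefficient $\gamma_m$. This coefficient is the same for all i.i.d. errors with finite variance. For convex regression we show that it is a ratio of two hypergeometric values, $\gamma_2=0.4411\ldots$; the best previous bound was $8$, for Gaussian errors. We also show that the resulting bound for convex regression is attained for every number of knots.

## 1. Introduction

Suppose that $\theta\in\mathbb R^n$ is to be estimated from
$$Y_i=\theta_i+\varepsilon_i,\qquad i=1,\dots,n,$$
where the errors are i.i.d. with mean zero and variance $\sigma^2\in(0,\infty)$. Let $D$ be the $(n-m)\times n$ matrix of $m$th differences and let
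$$\mathcal K_m^n=\{\alpha\in\mathbb R^n: D\alpha\ge0\},$$
with $\mathcal K_m^n=\mathbb R^n$ if $n\le m$. These cones cover the three examples that Chatterjee, Guntuboyina and Sen [6] single out:

1. $m=1$ gives isotonic regression.
2. $m=2$ gives convex regression with equispaced design.
3. General $m$ gives $m$-monotone regression.

The LSE is the Euclidean projection $\hat\theta=\Pi_{\mathcal K_m^n}Y$, and its loss is $\ell^2(\theta,\hat\theta)=\|\theta-\hat\theta\|^2/n$. We write $k(\alpha)$ for the number of knots of $\alpha$, that is, of positive entries of $D\alpha$. With $\xi=\varepsilon/\sigma$, put
$$\delta_m(n)=\mathbb E\|\Pi_{\mathcal K_m^n}\xi\|^2 .$$
For Gaussian errors this is the statistical dimension of the cone [1, 13].

We have two goals. The first is a risk bound with optimal constants for every $m$. The second is to evaluate the constant in convex regression.

### 1.1. Upper bounds on the risk of the LSE

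For Gaussian errors and $\theta\in\mathcal K_m^n$, the main theorem of [6] gives
$$\mathbb E_\theta\ell^2(\theta,\hat\theta)\le6\inf_{\alpha\in\mathcal K_m^n}\Big(\ell^2(\theta,\alpha)+\frac{\sigma^2(1+k(\alpha))}{n}\,\delta_m(n)\Big).$$
Bellec [2] removed the factor $6$ and the requirement $\theta\in\mathcal K_m^n$. For $m=1$ the remaining constant is also known: $\delta_1(n)=\sum_{j\le n}1/j$ for Gaussian errors [1] and, by Soloff, Guntuboyina and Pitman [18], for all i.i.d. errors.

In Theorem 2.1 we show that for every $m\geq2$ there is a number $\gamma_m$ such that, for all $\theta\in\mathbb R^n$,
$$\mathbb E_\theta\ell^2(\theta,\hat\theta)\le\inf_{\alpha\in\mathcal K_m^n}\Big\{\ell^2(\theta,\alpha)+\frac{\sigma^2(1+k(\alpha))}{n}\Big(\gamma_m\log\frac n{1+k(\alpha)}+C\Big)\Big\},\tag{1.1}$$
and such that no smaller number can replace $\gamma_m$. This needs a moment of some order $p>2$. With only two moments, it holds with $\gamma_m+\eta$ for every $\eta>0$.

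### 1.2. On the constant in convex regression

For $m=2$ and Gaussian errors, Guntuboyina and Sen [10] proved $\delta_2(n)\lesssim(\log en)^{5/4}$. Bellec [2] improved this to $8\log(en)$, which gives (1.1) with $8$ in place of $\gamma_2$. We know of no better bound. Whether exact risk calculations are possible in convex regression is raised as an open question in [18].

In Theorem 3.1 we prove that
$$\gamma_2=\frac23\cdot\frac{{}_2F_1(\frac23,\frac43;2;-1)}{{}_2F_1(-\frac13,\frac13;1;-1)}=0.4411\ldots\tag{1.2}$$
Theorem 5.1 shows that, uniformly in $k$, the largest risk of the convex LSE over sequences with at most $k$ knots is
$$\frac{\sigma^2(1+k)}n\Big(\gamma_2\log\frac n{1+k}+O(1)\Big).$$

Optimality here refers to the LSE; other estimators attain an iterated logarithm on these classes [16]. We have no closed form for $\gamma_m$ when $m\ge3$, and we do not treat the cones of [6] with other weights.

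### 1.3. Organization of the paper

Section 2 proves (1.1). Section 3 expresses $\gamma_2$ as a stationary moment of a Markov process, and Section 4 computes that moment. Section 5 gives the lower bound. Positive constants $C$ and $c_0$ may change from line to line, and $\|\cdot\|_2$ denotes the $L^2(\mathbb P)$ norm.

## 2. A general risk bound for $m$-monotone regression

**Theorem 2.1.** *For each $m\ge2$ there is $\gamma_m\in(0,\infty)$, depending only on $m$, with the following properties.*

*(i) If $\mathbb E|\xi_1|^p<\infty$ for some $p>2$, then $|\delta_m(n)-\gamma_m\log n|\le C$, and (1.1) holds for all $n$ and all $\theta\in\mathbb R^n$. Here $C$ depends only on $m$, $p$ and $\mathbb E|\xi_1|^p$.*

*(ii) In general $\delta_m(n)=(\gamma_m+o(1))\log n$. For every $\eta>0$, (1.1) holds with $\gamma_m+\eta$ in place of $\gamma_m$, and with $C$ depending on $m$, $\eta$ and the law of $\xi_1$.*

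**Remark 2.1** (Optimality). The risk at $\theta=0$ is $\sigma^2\delta_m(n)/n$. So for no error distribution can $\gamma_m$ be lowered in (1.1).

**Remark 2.2** (Number of knots). For Gaussian errors, $\delta_m(n)=m+\mathbb E\,k(\Pi_{\mathcal K^n_m}\xi)$ when $n\geq m$ [13]. Thus the convex fit to pure noise has on average $\gamma_2\log n+O(1)$ knots.

### 2.1. Proof of Theorem 2.1

Let $X$ be a random function and $G$ a positive semidefinite kernel with positive values on a compact set $A\subset(0,\infty)$. Both will be continuous, or both step functions. Write $G(\mu,\mu')=\iint G\,d\mu\,d\mu'$ and
$$W(A)=\max_{\mu\ge0\text{ on }A}\Big\{2\int X\,d\mu-G(\mu,\mu)\Big\}.$$
Let $A=A'\cup A''$, and let $\mu',\mu''$ be maximizers for $A',A''$. Since $G\ge0$,
$$W(A')+W(A'')-2G(\mu',\mu'')\le W(A)\le W(A')+W(A'').\tag{2.1}$$

**Lemma 2.2.** *Put $A_j=A\cap[2^j,2^{j+1})$. Suppose that $G(t,t')\asymp t^mt'^{\,m-1}$ for $t\le t'$ in $A$, and that $\|\sup_{A_j}|X|\|_2\le C2^{j(m-1/2)}$. Then a maximizer over $A$, or over a larger set on which $G\geq0$, satisfies*
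$$\|\mu(A_j)\|_2\le C2^{-j(m-1/2)}.$$

*Proof.* The first-order condition is $X(t)=\int G(t,\cdot)\,d\mu$ for $\mu$-almost every $t$. For $t\in A_j$ the right side is at least $c_02^{j(2m-1)}\mu(A_j)$. ∎

We first apply this in continuous time. Let $B$ be a standard Brownian motion, and set
$$g_t(x)=\frac{(t-x)_+^{m-1}}{(m-1)!},\qquad X(t)=\int_0^\infty g_t\,dB,\qquad G(t,t')=\int_0^\infty g_tg_{t'}\,dx .$$
The hypotheses of Lemma 2.2 hold. Let $w(L)=\mathbb EW([1,L])$. By scaling, $\mathbb EW([u,uL])=w(L)$ for all $u>0$.

**Lemma 2.3.** *There is $\gamma_m\in(0,\infty)$ with $0\le w(L)-\frac12\gamma_m\log L\le C$ for all $L\ge1$.*

*Proof.* Apply (2.1) to $[1/L,1]$ and $[1,L']$. By Lemma 2.2 and the Cauchy–Schwarz inequality,
$$\mathbb EG(\mu',\mu'')\le C\sum_{j\le0\le j'}2^{-(j'-j)/2}\le C.$$
Hence $w(L)+w(L')-C\le w(LL')\le w(L)+w(L')$, and Fekete's lemma gives the claim for some finite $\gamma_m\ge0$.

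If $\gamma_m=0$, then $w$ is bounded. But $W([1,L])\ge\max_{1\le t\le L}X(t)_+^2/G(t,t)$. This tends to infinity, because $X(t)/\sqrt{G(t,t)}$ is a stationary ergodic Gaussian process in the variable $\log t$. ∎

We now turn to the discrete cone. Assume $N=n-m\ge2$, and let $P$ be the projection onto $(\ker D)^\perp$. The vectors
$$h_i(l)=(-1)^m\binom{i-l+m-1}{m-1}1\{l\le i\},\qquad1\le i\le N,$$
are mapped by $D$ to the standard basis. Therefore
$$\|\Pi_{\mathcal K_m^n}\xi\|^2=\|(I-P)\xi\|^2+W_n(\{1,\dots,N\}),\tag{2.2}$$
where $W_n$ is formed with $X_n(i)=\langle\xi,Ph_i\rangle$ and $G_n(i,j)=\langle Ph_i,Ph_j\rangle$. Note that $G_n=(DD^\top)^{-1}$. Such inverses were computed in [11]; we include a short derivation.

**Lemma 2.4.** *All entries of $G_n$ are positive. If $i\le j\le\lceil N/2\rceil$, then $G_n(i,j)\asymp i^mj^{m-1}$. If $i\le\lceil N/2\rceil<j$, then $G_n(i,j)\le Ci^m(N+1-j)^m/n$.*

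*Proof.* For $1\le k\le N$ let
$$v_k(i)=\binom{i+m-1}{m}\binom{k-i+m-1}{m-1}1\{i\le k\}.$$
Extended by zero to $i\le0$, this agrees on $1-m\le i\le k+m-1$ with a polynomial of degree $2m-1$. Since $DD^\top$ is $(-1)^m$ times a central difference of order $2m$, the entry $(DD^\top v_k)(i)$ vanishes for $i<k$. It equals $\binom{k+2m-1}m$ for $i=k$.

The $v_k$ are thus orthogonal for the form $DD^\top$, and for $i\le j$,
$$G_n(i,j)=\sum_{k=j}^N\frac{v_k(i)v_k(j)}{\binom{k+m-1}m\binom{k+2m-1}m}\asymp i^mj^m\sum_{k=j}^N\frac{(k-i+1)^{m-1}(k-j+1)^{m-1}}{k^{2m}}.$$
The upper bounds follow directly. For the lower bound, keep the terms with $(3j-1)/2\le k\le2j-1$. ∎

*Proof of Theorem 2.1.* Consider first the left half, $i\le N'=\lceil N/2\rceil$. Extend $X_n$ and $G_n$ to $[1,N']$ as step functions.

Orthonormal polynomials of degree less than $m$ on $\{1,\dots,n\}$ are uniformly $O(n^{-1/2})$, so $\|(I-P)h_i\|\le Ci^m/\sqrt n$. It follows that for $t\le t'$,
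$$|G_n(t,t')-G(t,t')|\le Ct^mt'^{\,m-1}(1/t+t'/n).\tag{2.3}$$
Let $S_l$ be the partial sums of $(-1)^m\xi$. Then
$$\langle\xi,h_i\rangle=\sum_{l\le i}\binom{i-l+m-2}{m-2}S_l,\qquad X(t)=\int_0^t\frac{(t-u)^{m-2}}{(m-2)!}B(u)\,du.$$
For any coupling of $S$ and $B$ we obtain
$$\Big\|\sup_{A_j}|X_n-X|\Big\|_2\le C2^{j(m-1/2)}\big(\epsilon_j+(2^j/n)^{1/2}\big),\tag{2.4}$$
where $\epsilon_j=2^{-j}+2^{-j/2}\big\|\sup_{u\le2^{j+1}}|S_{\lfloor u\rfloor}-B(u)|\big\|_2$.

Sakhanenko's inequality [15] provides a coupling with $\mathbb E\max_{l\le t}|S_l-B(l)|^p\le C_p\,t\,\mathbb E|\xi_1|^p$. Applied on successive dyadic blocks, it gives $\epsilon_j\le C2^{-j(1/2-1/p)}$ in case (i). In case (ii) the Skorokhod embedding gives $\epsilon_j\to0$, because $t^{-1}\max_{l\le t}S_l^2$ is uniformly integrable.

Lemma 2.2 thus applies to both problems. Inserting the maximizer of each into the other and using (2.3) and (2.4), we get
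$$\big|\mathbb EW_n(\{1,\dots,N'\})-w(N')\big|\le C+C\sum_{2^j\le n}\epsilon_j .$$

Reversing the coordinates turns the right half into a left half. By Lemmas 2.2 and 2.4, the cross term in (2.1) between the two halves has expectation at most
$$Cn^{-1}\sum_{2^j,\,2^{j'}\le n}2^{(j+j')/2}\le C.$$
The assertions about $\delta_m(n)$ now follow from (2.2) and Lemma 2.3.

The last step follows [6] and [2]. Fix $\alpha\in\mathcal K_m^n$, and let $\mathcal T$ be the tangent cone at $\alpha$. It is obtained by dropping the $k=k(\alpha)$ constraints that are strict. The projection inequality gives
$$\|\hat\theta-\theta\|^2-\|\alpha-\theta\|^2\le2\langle\varepsilon,\hat\theta-\alpha\rangle-\|\hat\theta-\alpha\|^2\le\|\Pi_{\mathcal T}\varepsilon\|^2 .$$
Cut $\{1,\dots,n\}$ after the first coordinate of each dropped constraint. This shows that $\mathcal T\subseteq\mathcal K_m^{n_0}\times\dots\times\mathcal K_m^{n_k}$ with $\sum n_i=n$. Hence $\mathbb E\|\Pi_{\mathcal T}\xi\|^2\le\sum\delta_m(n_i)$, and concavity of the logarithm yields (1.1). ∎

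## 3. The constant in convex regression

From now on $m=2$, so that $X$ is integrated Brownian motion. The corresponding continuous least squares problems were studied by Groeneboom, Jongbloed and Wellner [9] and by Chen and Wellner [7]. We need a formula for the law of the knots.

**Theorem 3.1.** *Let $H(y)={}_2F_1(-\frac13,\frac13;1;-y)$. Then $\gamma_2=6H'(1)/H(1)$, which is (1.2).*

The theorem follows from Propositions 3.7 and 4.1.

### 3.1. A penalized problem

For $0<c<1$ put $L=c^{-2}$ and $Z(t)=X(t)+ct^2/2$. For a compactly supported probability measure $\mu$ on $[0,\infty)$, let $f=\int g_t\,d\mu(t)$, a convex nonincreasing function. Write $\|f\|$ for its $L^2(0,\infty)$ norm and define
$$V_c=\inf_\mu\Big\{\int Z\,d\mu+\tfrac12\|f\|^2\Big\}.$$

**Lemma 3.2.** *As $c\to0$, $-2V_c/\log L\to\gamma_2/2$ in probability.*

*Proof.* Form $W$ with $-X$. Since $\sqrt W$ is a $1$-Lipschitz function of the white noise, its variance is at most $1$. So by Lemma 2.3, both $W([1,L])$ and $W([\log L,L])$ equal $(\gamma_2/2+o_P(1))\log L$.

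Splitting $\mu$ at $1$ and at $L$ gives
$$-2V_c\le2\max_{[0,1]}|X|+W([1,L])+W'.$$
Here $W'$ is the supremum of $-2\int Z\,d\mu-\|f\|^2$ over all $\mu\ge0$ on $[L,\infty)$. It is finite, and by scaling its law does not depend on $c$.

Conversely, by Lemma 2.2 the maximizer for $[\log L,L]$ has mass $o_P(1)$ and satisfies $c\int t^2d\mu=O_P(1)$. Placing the remaining mass at $0$ gives $-2V_c\ge W([\log L,L])-O_P(1)$. ∎

Let $\hat\mu_h$ be the minimizer among probability measures on the grid $\mathbb T_h=h\mathbb N\cap(0,1/h]$. As $h\to0$, the minimal value tends to $V_c$ almost surely.

### 3.2. The distribution of the knots

We describe a probability measure with atoms $t_1<\dots<t_r$ by $t_1$, the gaps $l_i=t_{i+1}-t_i$, and the numbers $s_i=\mu((t_i,\infty))$. Thus $1>s_1>\dots>s_{r-1}>0$, and $f$ has slope $-s_i$ on $(t_i,t_{i+1})$.

For $S=\{t_1,\dots,t_r\}\subset\mathbb T_h$ with $r\geq2$, let $U=(Z(t_{i+1})-Z(t_i))_{i<r}$. Denote its covariance matrix by $\Sigma$ and its density by $p_S$, and put
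$$q_h(S)=p_S(0)\,\mathbb E\big[e^{Z(t_1)}1\{\min\nolimits_{\mathbb T_h}Z=Z(t_1)\}\,\big|\,U=0\big].$$
Then
$$\mathbb P(\operatorname{supp}\hat\mu_h=S,\ s\in ds)=\det\Sigma\;e^{-\frac12\|f\|^2-c\int f}\,q_h(S)\,ds.\tag{3.1}$$

To see this, note that $\hat\mu_h=\mu$ exactly when $R=Z+\int G(\cdot,t)\,d\mu(t)$ attains its minimum over $\mathbb T_h$ at every point of $S$. Equality of the values on $S$ makes $s$ an affine function of $U$, which gives the Jacobian $\det\Sigma$. For fixed $\mu$, the Cameron–Martin density of the law of $R$ with respect to that of $Z$ is $\exp(\int Z\,d\mu-c\int f-\frac12\|f\|^2)$. Finally, $\int Z\,d\mu=Z(t_1)$ when $U=0$. Formula (3.1) is a version of the usual product of internal and external angles.

The determinant is a matrix product:
$$\det\Sigma=\Big(\prod_{i<r}l_i^2\Big)\,(1,0)\,M(l_{r-1})\cdots M(l_1)\binom1{t_1},\qquad M(l)=\begin{pmatrix}l/3&1\\ l^2/12&l/3\end{pmatrix}.\tag{3.2}$$
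Indeed, let $v_i$ be the variance of $B(t_i)$ given $U_1,\dots,U_{i-1}$, so that $v_1=t_1$. Under the same conditioning, $U_i$ has variance $l_i^2(v_i+l_i/3)$. Moreover $v_{i+1}=(l_i^2/12+l_iv_i/3)/(v_i+l_i/3)$. Multiplying the conditional variances gives (3.2).

To pass to the limit in $q_h$ we use Bertoin's theorem on the Burgers equation with Brownian initial velocity [3]; see also [5]. Let $T(v)$ be the largest minimizer of $Z(t)-vt$. The theorem states that $(T(v)-T(0))_{v\ge0}$ is a driftless subordinator with Lévy measure
$$\nu(dl)=(2\pi l^3)^{-1/2}e^{-c^2l/2}\,dl .$$
This subordinator is independent of the path of $Z$ up to $T(0)$. That independence is the splitting property used in [3]: $T(0)$ is the last visit of the Markov process $(Z(t)-\min_{[0,t]}Z,\,Z'(t))$ to $(0,0)$; see [8]. Put
$$\omega_c(dt)=\mathbb E[e^{\min Z};\,T(0)\in dt].$$

**Lemma 3.3.** *For $r\geq 2$ and every lower semicontinuous $F\ge0$ on $\{0<t_1<\dots<t_r\}$,*
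$$\liminf_{h\to0}\sum_Sq_h(S)F(S)\ge\int F\,\omega_c(dt_1)\prod_{i<r}\frac{\nu(dl_i)}{l_i}.$$

*Proof.* Let $I_1<\dots<I_r$ be disjoint compact intervals in $(0,\infty)$ of length at most $d$. It suffices to prove the inequality for the indicator of their product, up to a factor $1-O(d)$ that is locally uniform in their position. The general case follows by approximating $F$ from below.

Let $z_i=\min_{I_i}Z$. Choose $\phi_2,\dots,\phi_r\in C_c^\infty(0,\infty)$ such that $\phi_i$ equals $1$ near $I_i$ and vanishes near the other intervals. These functions lie in the Cameron–Martin space. So $Z=\tilde Z+\sum\zeta_i\phi_i$, where $\zeta$ is independent of $\tilde Z$ and has a Gaussian density $\varphi$.

Put $u=(z_i-z_1)_{i\ge2}$, $\zeta^*=\zeta-u$ and $Z^*=Z-\sum u_i\phi_i$. Then $z_1$, $\zeta^*$ and $Z^*$ are functions of $\tilde Z$, and $u$ has conditional density $\varphi(\zeta^*+\cdot)$ given $\tilde Z$. Define
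$$q=\mathbb E\big[\varphi(\zeta^*)e^{z_1};\ \min Z^*=z_1\big].$$
The same construction, with all minima taken over $\mathbb T_h$, gives exactly the sum of $q_h(S)$ over $S\in I_1\times\dots\times I_r$.

On $\{\min Z^*=z_1\}$ we have almost surely $Z^*>z_1$ outside the interiors of the $I_i$. There are three cases to check.

* The point $0$ is not a minimizer, since $Z$ takes negative values arbitrarily near $0$.
* A minimum at an endpoint of some $I_i$ would force $Z'$ to vanish at that fixed point.
* For a compact interval $J\subset(0,\infty)\setminus\bigcup I_i$, the variable $\min_JZ^*-z_1$ has no atoms. This is seen by shifting $Z$ by a bump function equal to $1$ on $J$ and $0$ on the $I_i$.

Since $Z^*(t)\to\infty$ as $t\to\infty$, Fatou's lemma shows that the lower limit of the sum is at least $q$.

Now let $E_\epsilon$ be the event that $T$, on $[0,\epsilon]$, takes its values in $\bigcup I_i$ and visits every $I_i$. By Bertoin's theorem, as $\epsilon\to0$,
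$$\mathbb E[e^{\min Z};E_\epsilon]\ge(1+o(1))\frac{\epsilon^{r-1}}{(r-1)!}\int_{I_1^\circ\times\dots\times I_r^\circ}\omega_c(dt_1)\prod\nu(dl_i).\tag{3.3}$$

On $E_\epsilon$ we have $\min Z=z_1\le0$. If $T$ jumps from $I_i$ to $I_{i+1}$ at $v_i$, then $Z(t)-v_it$ has equal minima on these two intervals. So, with $o_i=\min I_i$,
$$|z_{i+1}-z_i-v_i(o_{i+1}-o_i)|\le\epsilon d,\qquad0\le v_1\le\dots\le v_{r-1}\le\epsilon .$$
This confines $u$ to a deterministic set within distance $O(\epsilon)$ of the origin, of volume
$$(1+O(d))\frac{\epsilon^{r-1}}{(r-1)!}\prod(o_{i+1}-o_i).$$
In particular $\min Z^*\ge z_1-O(\epsilon)$ on $E_\epsilon$. Conditioning on $\tilde Z$ and using dominated convergence, the left side of (3.3) is at most this volume times $q+o(1)$. Comparing the two bounds finishes the proof. ∎

The power $l^{-5/2}$ that appears here is familiar from wetting models with Laplacian interaction [4].

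Define a measure $Q$ on configurations with $r\ge2$ atoms by
$$dQ=\omega_c(dt_1)\;(1,0)M(l_{r-1})\cdots M(l_1)\binom1{t_1}\;e^{-\frac12\|f\|^2-c\int f-\frac{c^2}2(t_r-t_1)}\prod_{i<r}\frac{dl_i\,ds_i}{\sqrt{2\pi l_i}} .$$
By (3.1), (3.2), Lemma 3.3 and Fatou's lemma, every open set $\mathcal B$ of configurations satisfies
$$Q(\mathcal B)\le\liminf_{h\to0}\mathbb P(\hat\mu_h\in\mathcal B).\tag{3.4}$$
Only this inequality will be needed.

**Lemma 3.4.** *$\omega_c([1,2])\ge c_0L^{-1/4}$ for all $c\in(0,1)$.*

*Proof.* With probability bounded below uniformly in $c$, the following hold together: the minimum of $Z$ on $[0,3]$ lies in $(-1,0)$ and is attained only in $(1,2)$, $Z(3)>1$, and $Z'(3)>0$. The Markov property at time $3$ gives $\omega_c([1,2])\ge c_0\mathbb P(\min Z\ge-1)$.

As $G\geq0$, Slepian's inequality yields
$$\mathbb P(\min Z\ge-1)\ge\mathbb P\big(X\ge-1\text{ on }[0,L]\big)\,\mathbb P\big(Z\ge0\text{ on }[L,\infty)\big).$$
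The first factor is of order $L^{-1/4}$ [17, 12]. By scaling, the second is a positive constant. ∎

### 3.3. A Markov process

We next turn $Q$ into a Markov process by a Doob transform. Let $K_{ji}(l)=M_{ji}(l)/\sqrt{2\pi l}$, $\lambda_1=-\frac16$ and $\lambda_2=\frac12$. For pairs $\eta=(\eta_1,\eta_2)$ of functions on $(0,\infty)$ define
$$(\mathcal L\eta)_i(x)=\Big(\lambda_i+\frac{x^3}6\Big)\eta_i(x)-\frac x3\eta_i'(x)-\sum_j\int_0^xK_{ji}(l)\eta_j(x-l)\,dl .$$
Put
$$e_z(x)=\Big(\frac3{\sqrt8}\Big)^z\frac{x^{(3z-1)/2}}{\Gamma((3z+1)/2)},\qquad\mathbf a_z=(e_z,0),\qquad\mathbf b_z=(0,4e_z').$$
The beta integral gives, for $\Re z\ge0$ and $\Re z\ge1$ respectively,
$$\begin{aligned}2\mathcal L\mathbf a_z&=-z\mathbf a_z-\tfrac29\mathbf a_{z+1}-\tfrac13\mathbf b_{z+1}+(z+\tfrac13)(z+1)(z+\tfrac53)\mathbf a_{z+2},\\2\mathcal L\mathbf b_z&=(2-z)\mathbf b_z-\tfrac13\mathbf a_{z+1}-\tfrac29\mathbf b_{z+1}+(z^2-\tfrac19)(z+1)\mathbf b_{z+2}.\end{aligned}\tag{3.5}$$
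In each line the last term is $x^3/3$ times the argument of $\mathcal L$.

The combinations
$$\mathbf u_z=(\tfrac13-z)\mathbf a_z+z\mathbf b_z,\qquad\mathbf v_z=(z-\tfrac13)\mathbf a_z-(z-2)\mathbf b_z$$
therefore satisfy, for $z=0$ and for $\Re z\ge1$,
$$2\mathcal L\mathbf u_z=z\mathbf v_z-\tfrac19\mathbf v_{z+1}+\tfrac13x^3\mathbf u_z,\qquad x^3\mathbf u_z=-3(z^2-\tfrac19)(z+1)\mathbf v_{z+2}.\tag{3.6}$$
Let $p_k$ be the Taylor coefficients of $H$, so that
$$p_0=1,\qquad(k+1)^2p_{k+1}=-(k^2-\tfrac19)p_k.\tag{3.7}$$

**Lemma 3.5.** *The pair $\psi=\sum_{k\ge0}k!\,p_k\mathbf u_k$ satisfies $\mathcal L\psi=0$. Both components are positive, with*
$$\psi_1\asymp x^{-1/2}(1+x)^{-1},\qquad\psi_2\asymp(1+x)^{-5/2}.\tag{3.8}$$

*Proof.* The series $x^{1/2}\psi_1$ and $\psi_2$ are entire in $x^{3/2}$, so $\mathcal L$ may be applied termwise. By (3.6), the coefficient of $\mathbf v_{k+1}$ in $2\mathcal L\psi$ is $k!\{(k+1)^2p_{k+1}+(k^2-\frac19)p_k\}=0$.

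The multiplication formulas for the gamma function give
$$\psi_1=\frac{\Theta}{3\sqrt{\pi x}},\qquad\psi_2=\frac{-4\Theta'}{3\sqrt{\pi x}},\qquad\Theta(x)=\sum_k\frac{\Gamma(1+3k/2)}{k!^2}\Big(-\frac{\sqrt8}9x^{3/2}\Big)^k .$$
A positive stable variable $\mathsf S$ with $\mathbb Ee^{-y\mathsf S}=e^{-y^{2/3}}$ has $\mathbb E\mathsf S^{-k}=\Gamma(1+3k/2)/k!$. Hence
$$\Theta(x)=\mathbb E\exp\big(-\sqrt8\,x^{3/2}/(9\mathsf S)\big).$$
This proves positivity. The density of $\mathsf S$ is of order $y^{-5/3}$ at infinity, which gives (3.8). ∎

Consider the Markov process $(x_\tau,i_\tau)$ on $(0,\infty)\times\{1,2\}$ defined as follows. Between jumps it obeys $\dot x=x/3$. It jumps from $(x,i)$ to $(x-l,j)$ at rate
$$K_{ji}(l)\,\frac{\psi_j(x-l)}{\psi_i(x)}\,dl,\qquad0<l<x.$$
Since $\mathcal L\psi=0$, its total jump rate is $\lambda_i+x^3/6-x\psi_i'/(3\psi_i)$, and its generator is $\mathcal AF=-\mathcal L(\psi F)/\psi$, with products taken componentwise.

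**Lemma 3.6.** *The process has a stationary law $\varpi$ which is absolutely continuous and under which $x$ has moments of all positive orders.*

*Proof.* By (3.8) the total jump rate is at most $C(1+x^3)$, so there is no explosion. For $x\ge2$, the rate of jumps landing below $x/2$ is at least $c_0x^3$. Thus $\mathcal Ax^p\le C_p-c_px^{p+3}$ for $p\ge3$.

Let $F(x,1)=x^{-1/4}$ and $F(x,2)=bx^{-1/4}$. As $x\to0$, the flow contributes $-F/12$ to $\mathcal AF$. Jumps from type 2 to type 1 contribute at most $Cx^{-1/4}$, with $C$ independent of $b$. All other jumps contribute $O(x^{5/4})$. For $x\ge1$ we have $\mathcal AF=O(x^3)$. So for large $b$,
$$\mathcal A(F+x^3)\le C-c_0(F+x^3).$$
The sublevel sets of $F+x^3$ are compact, and the transition law depends continuously on the starting point. The Foster–Lyapunov criteria [14, Section 4] give $\varpi$ and its moments.

Finally, the process jumps almost surely, jumps have densities, and the flow preserves null sets. So $\varpi$ is absolutely continuous. ∎

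**Proposition 3.7.** $\gamma_2=\mathbb E_\varpi x^3$.

*Proof.* Run the stationary process up to $\bar\tau=\frac32\log L$, and write $(\bar x,\bar\imath)$ for its final state. Suppose that it jumps at times $\tau_j$, by amounts $\tilde l_j$, to types $i_j$. Put $s_j=e^{-\tau_j}$ and $l_j=\tilde l_js_j^{-2/3}$.

Independently, draw $t_1$ from the normalized restriction of $\omega_c$ to $[1,2]$, and draw $s_*$ uniformly from $(c^3/2,c^3)$. Build $f$ as follows.

* It has slope $-1$ on $[0,t_1]$, and $f(t_1)=x_0$.
* It continues with segments of lengths $l_j$ and slopes $-s_j$. These lead from height $s_j^{1/3}x_{\tau_j-}$ to height $s_j^{1/3}x_{\tau_j}$, and the final height is $c\bar x$.
* A last segment, of slope $-s_*$ and length $l_*=c\bar x/s_*$, brings it to zero.

The integral of $f^2$ over the $j$th middle segment is $(x_{\tau_j-}^3-x_{\tau_j}^3)/3$.

Fix a large $\Lambda$. Let $\mathcal E$ be the event on which:

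* $x_0,\bar x\in[1/\Lambda,\Lambda]$;
* the density of $\varpi$ at $(x_0,i_0)$ is at most $\Lambda$;
* $\sum l_j\le\Lambda L$ and $\sum l_js_j^{1/3}x_{\tau_j-}\le\Lambda\sqrt L$.

By stationarity, the last two sums have expectations at most $C\int_0^{\bar\tau}e^{2\tau/3}d\tau\le CL$ and $C\int_0^{\bar\tau}e^{\tau/3}d\tau\le C\sqrt L$. So $\mathbb P(\mathcal E)\to1$ as $\Lambda\to\infty$, uniformly in $c$. Since $d(x^3)/d\tau=x^3$ between jumps, on $\mathcal E$ we have
$$\|f\|^2=\frac13\int_0^{\bar\tau}x_\tau^3\,d\tau+O_\Lambda(1).\tag{3.9}$$

We claim that the law of $f$ restricted to $\mathcal E$ is at most $C_\Lambda Q$. Put $\Psi_i(x,\tau)=e^{-\lambda_i\tau-x^3/6}\psi_i(x)$. By the formula for the total rate, the probability of no jump during a time interval is the ratio of the values of $\Psi$ at its two ends. Also, by scaling,
$$K_{i'i}(\tilde l)\,d\tilde l\,d\tau=s^{\lambda_{i'}-\lambda_i}K_{i'i}(l)\,dl\,ds.$$
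Hence, given its initial state, the path has density
$$\frac{\Psi_{\bar\imath}(\bar x,\bar\tau)}{\Psi_{i_0}(x_0,0)}\prod_jK_{i_ji_{j-1}}(l_j)\,e^{-(x_{\tau_j-}^3-x_{\tau_j}^3)/6}\,dl_j\,ds_j.\tag{3.10}$$
On $\mathcal E$ the ratio in front is of order $L^{5/4-\bar\imath}$.

Now expand the matrix product in $Q$ as a sum over sequences of types, and replace the variable $l_*$ by $x_0=\sum s_jl_j+s_*l_*$. The term with our sequence of types contains the same product as (3.10). On $\mathcal E$ its remaining factors are at least
$$C_\Lambda^{-1}\,\omega_c(dt_1)\,K_{1\bar\imath}(l_*)\,dx_0\,\frac{ds_*}{s_*}.$$
Here $K_{1\bar\imath}(l_*)\asymp L^{3/2-\bar\imath}$, because $l_*\asymp L$. By Lemma 3.4, $\omega_c([1,2])\ge c_0L^{-1/4}$. The powers of $L$ match, and summing over types proves the claim.

Fix $\eta>0$. Let $\mathcal B$ be the open set of configurations with
$$t_1<3,\qquad f(0)<\Lambda+3,\qquad\big|\|f\|^2/\log L-\gamma_2/2\big|>\eta.$$
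By the optimality condition used for (3.1), the minimal value on the grid is $R(t_1)-\frac12\|f\|^2$. If $\hat\mu_h\in\mathcal B$, then $|R(t_1)|\le\max_{[0,3]}|Z|+C_\Lambda$. So (3.4) and Lemma 3.2 give $Q(\mathcal B)\to0$ as $c\to0$.

Combine this with the claim and (3.9), and then let $\Lambda\to\infty$. We find that
$$\bar\tau^{-1}\int_0^{\bar\tau}x_\tau^3\,d\tau\to\gamma_2\quad\text{in probability.}$$
These averages are uniformly integrable and have mean $\mathbb E_\varpi x^3$. ∎

## 4. The quantity $\mathbb E_\varpi x^3$

Write $H_0=H(1)$ and $H_1=H'(1)$. Both are positive by Euler's integral.

**Proposition 4.1.** $\mathbb E_\varpi x^3=6H_1/H_0$.

We use two classical facts, of Carlson and Lindelöf type. Let $\mathcal G$ be the class of functions that are analytic in some right half-plane and satisfy $|F(z)|\le C|z|^Ce^{3\pi|\Im z|/4}$ there. This class is closed under multiplication by rational functions and by ratios $\Gamma(z+a)/\Gamma(z+b)$.

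* **(a)** If $F\in\mathcal G$ and $F(z+1)=F(z)$, then $F$ is constant. If $F(z+1)=-F(z)$, then $F=0$. Indeed, $F$ has a Fourier expansion in the functions $e^{\pi ijz}$, and the growth bound excludes $j\ne0$.
* **(b)** If $F\in\mathcal G$, then $\sum(-1)^kF(k)$ is Abel summable. Indeed, for large noninteger $z_0$ and $0<y<1$, the tail $\sum_{k>z_0}(-y)^kF(k)$ equals $\frac i2\int_{\Re z=z_0}y^zF(z)\,dz/\sin\pi z$, which converges as $y\uparrow1$.

All numerical series below are Abel sums over $k\ge0$. They exist by (b), so their indices may be shifted.

*Proof of Proposition 4.1.* Put $\langle\eta\rangle=\mathbb E_\varpi[\eta_i(x)/\psi_i(x)]$, and let $a(z)=\langle\mathbf a_z\rangle$ and $b(z)=\langle\mathbf b_z\rangle$. By (3.8) and Lemma 3.6, these functions are continuous on $\Re z\ge0$ and $\Re z\ge1$ respectively, and analytic inside.

For $\eta=\mathbf a_z$ or $\mathbf b_z$ in these ranges, $F=\eta/\psi$ and $xF'$ are bounded near zero and grow polynomially. Stationarity therefore gives
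$$\langle\mathcal L\mathbf a_z\rangle=0,\qquad\langle\mathcal L\mathbf b_z\rangle=0.\tag{4.1}$$

*Step 1: growth.* Let $\hat a=\Gamma a$ and $\hat b=\Gamma b$. For real $z\ge2$ both are nonnegative. By (3.5) and (4.1),
$$\hat a(z+2)\le\hat a(z)+Cz^{-2}\{\hat a(z+1)+\hat b(z+1)\},$$
and likewise for $\hat b$. So both are bounded on $[2,\infty)$. We have $|\Gamma(z)|\le\Gamma(\Re z)$, and $|\Gamma(u)|\ge\Gamma(\Re u)e^{-\pi|\Im u|/2}$ for $\Re u\ge\frac12$. Hence $\hat a,\hat b\in\mathcal G$.

*Step 2: a first identity.* Let $F(z)=\Gamma(z)\langle\mathbf v_z\rangle$ and $\Delta(z)=F(z+1)-F(z)$. By (3.6) and (4.1),
$$z^2\Delta(z)+(z^2-\tfrac19)\Delta(z+1)=0.$$
So $\Delta(z)\Gamma(z-\frac13)\Gamma(z+\frac13)/\Gamma(z)^2$ changes sign under $z\mapsto z+1$. Applying (a) twice, $F$ equals a constant $\kappa$:
$$\langle\mathbf v_z\rangle=(z-\tfrac13)a(z)-(z-2)b(z)=\kappa/\Gamma(z),\qquad\Re z\ge1.\tag{4.2}$$

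*Step 3: a second identity.* Define $\beta$ on $\Re z\ge0$, $z\ne\frac13$, by
$$\Gamma(z+1)a(z)=(z-2)\beta(z)+\frac{\kappa z}{z-1/3}.$$
By (4.2), $\beta(z)=\Gamma(z+1)b(z)/(z-\frac13)$ for $\Re z\ge1$. Thus $\beta$ is regular at $2$, and $\beta\in\mathcal G$.

Substitute these expressions into $\langle\mathcal L\mathbf a_z\rangle=0$ and divide by $z$. This gives
$$(z-2)\beta(z)+\frac{5\beta(z+1)}{9(z+1)}-\frac{(z+\frac13)(z+\frac53)}{z+2}\beta(z+2)=-\frac{\kappa}{3(z-\frac13)(z+\frac23)},$$
which extends to $z=0$ by continuity. The left side equals $d(z)-d(z+1)$, where
$$d(z)=(z-2)\beta(z)+\frac{z^2-4/9}{z+1}\beta(z+1).$$
The right side also telescopes. So for some constant $\kappa'$,
$$d(k)=\kappa'-\frac{\kappa}{3k-1},\qquad k=0,1,2,\dots\tag{4.3}$$

*Step 4: the numerator and the normalization.* For $\frac12\le y<1$,
$$\sum_k y^kk!\,p_k\mathbf u_k(x)=\big(y^{1/3}\psi_1(y^{2/3}x),\ y\psi_2(y^{2/3}x)\big).$$
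By (3.8) this is at most $C\psi(x)$, and it converges to $\psi(x)$ as $y\uparrow1$. Step 1 allows termwise integration for $y<1$. So $\langle\psi\rangle=1$ and $\langle x^3\psi\rangle=\mathbb E_\varpi x^3$ can be computed as Abel sums.

By (3.7), $\sum k^2p_k=-\sum(k^2-\frac19)p_k$, whence $\sum k^2p_k=H_0/18$. Using (3.6) and (4.2),
$$\mathbb E_\varpi x^3=-3\kappa\sum(k^2-\tfrac19)p_k=\kappa H_0/6.\tag{4.4}$$
Since $k!\langle\mathbf u_k\rangle=2(k-\frac13)\beta(k)-\kappa k$, we also have
$$1=2\sum p_k(k-\tfrac13)\beta(k)-\kappa H_1.\tag{4.5}$$

*Step 5: summation by parts.* Let $w_k=2p_k(k-\frac13)/(k-\frac23)$. Then $(k+1)^2w_{k+1}=-(k^2-\frac49)w_k$. So for every polynomial $\phi$,
$$\sum w_k\phi(k)d(k)=\sum w_k\beta(k)\{(k-2)\phi(k)-k\phi(k-1)\}.$$
For $\phi(k)=k(k-1)$ the right side vanishes. For $\phi(k)=k-\frac13$ it is $-2\sum p_k(k-\frac13)\beta(k)$. With (4.3) and (4.5) we obtain
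$$\kappa'\sum w_kk(k-1)=\frac\kappa3\sum w_k\frac{k(k-1)}{k-1/3},\qquad1=-\kappa H_1-\kappa'\sum w_k(k-\tfrac13)+\frac\kappa3\sum w_k .\tag{4.6}$$

To evaluate these sums, divide the recursion (3.7) by $k+\frac13$ and sum over $k$. This gives
$$\sum\frac{p_k}{k-2/3}=-\tfrac92H_1-\tfrac34H_0.$$
Polynomial division then yields
$$\sum w_k=\tfrac32H_0-3H_1,\qquad\sum w_k(k-\tfrac13)=H_1-\tfrac16H_0,$$
$$\sum w_kk(k-1)=-\tfrac23H_1,\qquad\sum w_k\frac{k(k-1)}{k-1/3}=4H_1-\tfrac13H_0 .$$
The first equation of (4.6) becomes $\kappa'=\kappa\,(H_0/(6H_1)-2)$. The second then becomes $1=\kappa H_0^2/(36H_1)$. Inserting this in (4.4) proves the proposition, and with it Theorem 3.1. ∎

Numerically, $H_0=1.09341\ldots$ and $H_1=0.08039\ldots$.

## 5. Optimality of the bound in convex regression

Remark 2.1 shows that (1.1) is sharp at sequences without knots. In convex regression it is sharp for every number of knots. Let $\mathcal P_k=\{\theta\in\mathcal K_2^n:k(\theta)\le k\}$.

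**Theorem 5.1.** *Suppose that $\mathbb E|\xi_1|^p<\infty$ for some $p>2$. Then for all $n\ge2$ and $0\le k\le n-2$,*
$$\Big|\sup_{\theta\in\mathcal P_k}\mathbb E_\theta\ell^2(\theta,\hat\theta)-\gamma_2\frac{\sigma^2(1+k)}n\log\frac n{1+k}\Big|\le C\,\frac{\sigma^2(1+k)}n,$$
*where $C$ depends only on $p$ and $\mathbb E|\xi_1|^p$.*

*Proof.* The upper bound is (1.1). For the lower bound we may assume $n\ge4(1+k)$.

We first show that, for every $n$,
$$\mathbb E\|\Pi_{\mathcal K_2^n}\xi\|_\infty^2\le C.\tag{5.1}$$
The projection equals $(I-P)\xi+\sum\mu_iPh_i$, where $\mu$ is the maximizer in (2.2). On the left half $\|Ph_i\|_\infty\le Ci$. So by Lemma 2.2, that half contributes at most $C\sum_j2^{-j/2}$ in $L^2(\mathbb P)$. The right half is symmetric, and the affine part is bounded in $L^2(\mathbb P)$. This proves (5.1).

Choose $k$ indices that separate the remaining ones into $k+1$ blocks, each of length $n_i\ge n/(2(1+k))\geq 2$. Let $\alpha$ be a convex sequence whose slope changes exactly at these indices, and let $\mathcal T$ be its tangent cone.

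Define a random vector $u$ as follows. On each block, $u$ is the convex least squares fit to $\xi$ on that block. At each chosen index, $u$ is the larger of the two linear extrapolations from the adjacent blocks. Then $u\in\mathcal T$.

The values of $u$ at the chosen indices are independent of the errors at those indices. By (5.1), they have bounded second moments. Therefore
$$\mathbb E\|\Pi_{\mathcal T}\xi\|^2\ge\mathbb E\big[2\langle\xi,u\rangle-\|u\|^2\big]\ge\sum_i\delta_2(n_i)-Ck\ge(1+k)\Big(\gamma_2\log\frac n{1+k}-C\Big).$$

Finally take $\theta=t\alpha$ and let $t\to\infty$. Since the cone is polyhedral, $\hat\theta-\theta=\Pi_{\mathcal T}\varepsilon$ for all large $t$. Fatou's lemma completes the proof. ∎
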